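\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Optimal stability near the simplex]{Optimal Stability Near the Simplex and a Linear Estimate for the Full Range of the Minkowski Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal dimension-independent stability estimate for the Minkowski asymmetry near its maximum. If an $n$-dimensional convex body $K$ satisfies $s(K)\geq n-\eps$ with $\eps\in[0,\frac23]$, then its Banach--Mazur distance to the simplex is at most
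\[ \frac{2+\eps}{2-\eps}, \]
and for no such $\eps$ does a smaller bound hold in all dimensions.

Earlier dimension-independent estimates diverge as $\eps\to1$. We show that the distance is at most $1+2\sqrt2\,\eps$ for every $\eps\geq0$, and that $2\sqrt2$ cannot be replaced by a constant below $2$. As applications, we obtain a stability result for the distance to the Euclidean ball with no restriction on the error, and an explicit bound on the diameter of the Banach--Mazur compactum.
\end{abstract}

\maketitle

\section{Introduction}

Once the extremal bodies of a geometric inequality are known, one asks how far from them an almost extremal body can be. For several inequalities whose extremal bodies are simplices, this question reduces to the corresponding one for the Minkowski asymmetry, see \cite{Bor,BGG,Sch}.

Let $\CK^n$ be the family of \emph{convex bodies} in $\R^n$, that is, of compact convex sets with non-empty interior. The \emph{Minkowski asymmetry} $s(K)$ of $K\in\CK^n$ is the least $\rho>0$ such that $\rho K$ contains a translate of $-K$. It is at most $n$, and this value is attained only by the $n$-simplex $\CS^n$. The best dimension-independent stability estimate in terms of the Banach--Mazur distance $d_{BM}$ is the function
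\[
 \Phi(\eps):=\sup\{d_{BM}(K,\CS^n): n\geq1,\ K\in\CK^n,\ s(K)\geq n-\eps\}.
\]
The estimates of B\"or\"oczky \cite{Bor}, Guo \cite{Guo}, and Schneider \cite{Sch} depend on $n$. Bakaev and Yehudayoff \cite{BY} proved $\Phi(\eps)\leq\frac1{1-\eps}$ for $\eps\in[0,1)$. The strongest result we know of is due to Brandenberg, Gonz\'alez Merino, and Grundbacher \cite[Theorem~1.1]{BGG}, who showed for $\eps\in[0,1)$ that
\begin{equation}\label{eq:BGG}
 1+\eps\leq\Phi(\eps)\leq1+\eps+\frac{\eps^2}{2(1-\eps)}.
\end{equation}
This leaves open the behavior of $\Phi$ beyond the linear order, and whether $\Phi(\eps)$ is finite for $\eps\geq1$.

Our first main result determines $\Phi$ on $[0,\frac23]$.

\begin{theorem}\label{thm:sharp}
Let $K\in\CK^n$ with $s(K)\geq n-\eps$ for some $\eps\in[0,\frac23]$. Then
\[
 d_{BM}(K,\CS^n)\leq\frac{2+\eps}{2-\eps}=1+\eps+\sum_{k=2}^\infty\frac{\eps^k}{2^{k-1}}.
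\]
Conversely, for all $n\geq5$ and $\eps\in[0,1]$, some $K\in\CK^n$ satisfies $s(K)\geq n-\eps$ and
\[
 d_{BM}(K,\CS^n)\geq\frac{2+\eps}{2-\eps}-\frac{8\eps^3}{(n-4)^2}.
\]
In particular, $\Phi(\eps)=\frac{2+\eps}{2-\eps}$ for $\eps\in[0,\frac23]$.
\end{theorem}

Thus neither side of \eqref{eq:BGG} is the truth. The theorem also shows that the optimal estimate in each fixed dimension $n\geq5$ is $1+\eps+\frac12\eps^2+O(\eps^3)$.

Our second main result removes every restriction on $\eps$.

\begin{theorem}\label{thm:linear}
Every $K\in\CK^n$ satisfies
\[
 d_{BM}(K,\CS^n)\leq1+2\sqrt2\,\big(n-s(K)\big).
\]
Conversely, $\Phi(k+\delta)\geq2k+\frac{2+\delta}{2-\delta}$ for all integers $k\geq0$ and all $\delta\in[0,1)$. In particular, the factor $2\sqrt2$ cannot be reduced below $2$.
\end{theorem}

We also show that $\Phi(\eps)\leq\frac{2}{3(1-\eps)}$ for $\eps\in[\frac23,1)$, see Proposition~\ref{prop:extension}. The upper bound in \eqref{eq:BGG} equals $\frac{2-\eps^2}{2(1-\eps)}$. It exceeds $\frac2{3(1-\eps)}$ for $\eps\leq\frac45$ and is at least $1+3\eps$ for $\eps\geq\frac45$. It is therefore improved at every $\eps\in(0,1)$.

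We do not determine $\Phi(\eps)$ for $\eps>\frac23$. We conjecture that the upper bound in Theorem~\ref{thm:sharp} remains true up to $\eps=1$ and that the best factor in Theorem~\ref{thm:linear} is $2$. Remark~\ref{rem:projection} verifies the latter for a special class of bodies.

Let us describe the methods. The proof of \eqref{eq:BGG} builds on work of Klee \cite{Klee} and B\"or\"oczky \cite{Bor} and approximates $K$ by a simplex spanned by contact points of $K$ and a negative homothet of $K$. By \cite[Example~3.1]{BGG}, such simplices cannot give a better bound. We start from contact points too, but allow them to be exchanged for other points of $K$. One exchange suffices for Theorem~\ref{thm:sharp}. For Theorem~\ref{thm:linear}, we modify the classical argument with an inscribed simplex of maximal volume, which gives $d_{BM}(K,\CS^n)\leq n+2$ (see Lassak \cite{Las}), by rewarding each contact point that is kept. The lower bounds use a trace argument of the kind familiar from Banach space theory.

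We give two applications. The first extends \cite[Theorem~1.2]{BGG}, which concerns the Euclidean unit ball $\B_2^n$ and requires $\eps<\frac12$.

\begin{theorem}\label{thm:ball}
Let $K\in\CK^n$ with $d_{BM}(K,\B_2^n)\geq n-\eps$ for some $\eps\geq0$. Then $d_{BM}(K,\CS^n)\leq1+4\sqrt2\,\eps$. If $\eps\leq\frac13$, then $d_{BM}(K,\CS^n)\leq\frac{1+\eps}{1-\eps}$.
\end{theorem}

The second concerns the diameter of the Banach--Mazur compactum. Much better bounds are known asymptotically (see the survey \cite{LS}), so the interest lies in small dimensions. The following improves the explicit bound $n^2-n+\frac12+O(\frac1n)$ of \cite[Theorem~1.6]{BGG} for every $n\geq4$.

\begin{theorem}\label{thm:diameter}
Let $K,L\in\CK^n$. Then $d_{BM}(K,L)\leq\frac17n(5n+2)$.
\end{theorem}

Sections~\ref{sec:sharp} and~\ref{sec:linear} contain the upper bounds of Theorems~\ref{thm:sharp} and~\ref{thm:linear}, and Section~\ref{sec:tight} contains the lower bounds. The applications follow in Sections~\ref{sec:ball} and~\ref{sec:diameter}.

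It remains to fix notation. We write $[k]:=\{1,\dots,k\}$, $t^+:=\max\{t,0\}$, and $t^-:=\max\{-t,0\}$. Indices range over $[n+1]$ unless stated otherwise, and $h_K$ is the support function of $K$. The distance $d_{BM}(K,L)$ is the infimum of all $\rho>0$ such that $K$ contains an affine image $L'$ of $L$ and lies in a translate of $\rho L'$. It is symmetric and satisfies the multiplicative triangle inequality. A \emph{partition of unity} on $K\in\CK^n$ is a family of affine functions $f_1,\dots,f_{n+1}$ that are non-negative on $K$ and have sum $1$. Some of them may be zero. For an $n$-simplex $T\subset K$ with barycentric coordinates $\ell_1,\dots,\ell_{n+1}$, we put
\[
 m_j(T):=\max_K(-\ell_j)\geq0\qquad\text{and}\qquad M(T):=\sum_jm_j(T).
\]

\section{Stability for the Minkowski Asymmetry}\label{sec:sharp}

We begin with known descriptions of the two quantities to be compared. The first appears, in different forms, in \cite[Theorem~1]{MK} and \cite[Theorem~2]{BY}.

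\begin{proposition}\label{prop:partition}
Every partition of unity on $K\in\CK^n$ satisfies $\sum_j\max_Kf_j\leq s(K)+1$, and equality holds for at least one of them.
\end{proposition}
\begin{proof}
Let $s:=s(K)$ and translate $K$ so that $-K\subset sK$. Then $0$ is an interior point of $K$. For $x\in K$ we have $-\frac xs\in K$, so
\[
 (s+1)f_j(0)=f_j(x)+sf_j\big(-\tfrac xs\big)\geq f_j(x).
\]
Maximizing over $x$ and summing over $j$ gives the inequality.

No smaller positive homothet of $sK$ contains $-K$. By \cite[Theorem~2.3]{BK}, the bodies $-K$ and $sK$ therefore have at most $n+1$ common supporting hyperplanes whose outer normals contain $0$ in their convex hull. Rescaling these normals and adding zero vectors, we obtain $a^1,\dots,a^{n+1}$ with $\sum_ja^j=0$, $\sum_jh_K(a^j)=1$, and $h_K(-a^j)=sh_K(a^j)$. The functions $f_j(x):=h_K(a^j)-(a^j)^Tx$ form a partition of unity with $\max_Kf_j=(s+1)h_K(a^j)$.
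\end{proof}

The second is a reformulation of the standard formula for covering by homothets of a simplex, cf.\ \cite[Lemma~2.3]{BGG}.

\begin{lemma}\label{lem:M}
For $K\in\CK^n$, we have $d_{BM}(K,\CS^n)=1+\inf_TM(T)$, where $T$ ranges over the $n$-simplices in $K$.
\end{lemma}
\begin{proof}
The positive homothets of $T$ are the sets $\{x:\ell_j(x)\geq-t_j\text{ for all }j\}$ with $1+\sum_jt_j>0$, and this number is the ratio of homothety. Such a set contains $K$ if and only if $t_j\geq m_j(T)$ for all $j$.
\end{proof}

The following setup is used throughout the section. The case $n=1$ is trivial and our bounds increase with $\eps$, so let $n\geq2$ and $\eps=n-s(K)\in[0,1)$. Fix a partition of unity with equality in Proposition~\ref{prop:partition}. Let $x^j\in K$ maximize $f_j$, and put
\[
 F_{jk}:=f_j(x^k)\geq0\qquad\text{and}\qquad\eps_j:=1-F_{jj}.
\]
Then
\begin{equation}\label{eq:columns}
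 \sum_{j:\,j\neq k}F_{jk}=\eps_k\quad\text{for all }k,\qquad\sum_k\eps_k=\eps.
\end{equation}
Since $\sum_{k\neq j}F_{jk}\leq\eps-\eps_j<F_{jj}$, the matrix $F$ is invertible. Hence $T:=\conv\{x^1,\dots,x^{n+1}\}$ is an $n$-simplex. Its barycentric coordinates satisfy $f_j=\sum_kF_{jk}\ell_k$. With $B_{jk}:=F_{jk}/(1-\eps_j)$ for $j\neq k$ and $B_{jj}:=0$, we thus have
\begin{equation}\label{eq:rows}
 0\leq\ell_j+\sum_kB_{jk}\ell_k\leq1\qquad\text{on }K.
\end{equation}
We order the indices so that $\eps_1\geq\eps_2\geq\dots$ and write
\[
 a:=\eps_1,\quad b:=\eps_2,\quad e:=\eps_3,\quad\sigma:=\eps-a-b,\quad R_j:=\sum_kB_{jk},\quad\Psi:=\sum_jR_j.
\]

Let us outline the argument. If $\ell_k\leq1$ on $K$ for all $k$, then \eqref{eq:rows} gives $M(T)\leq\Psi$, and we show that $\Psi\leq\frac{2\eps}{2-\eps}$. Otherwise, we may exchange a vertex of $T$ for a point with the largest barycentric coordinate. This costs an error term, which turns out to be at most
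\[
 D:=\frac{2\eps}{2-\eps}-\Psi.
\]
We first bound $D$ from below, using an elementary inequality.

\begin{lemma}\label{lem:three}
Let $x,y,z\geq0$ with $x+y+z=\eps\leq\frac23$. Then
\[
 \frac{x}{1-y-z}+\frac{y}{1-z}+\frac{z}{1-x}\leq\frac{2\eps}{2-\eps}.
\]
\end{lemma}
\begin{proof}
Put $\zeta:=1-\eps\geq\frac13$, $U:=1-x$, $V:=1-y-z$, and $t:=1-z\geq V$. Then $U+V=1+\zeta$. The two sides of the inequality are
\[
 2-\frac\zeta U-\frac\zeta V+\frac{(t-V)(U-t)}{tU}\qquad\text{and}\qquad2-\frac{4\zeta}{U+V}.
\]
Since $(t-V)(U-t)\leq\frac14(U-V)^2$, the second exceeds the first by at least
\[
 \frac{(U-V)^2}{UV}\Big(\frac{\zeta}{1+\zeta}-\frac14\Big)\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:slack}
Let $\eps\leq\frac23$, $c_1:=\frac1{1-b}$, and $c_k:=\frac1{1-a}$ for $k\geq2$. Then
\begin{equation}\label{eq:slack}
 D=D_0+\sum_{j\neq k}F_{jk}\Big(c_k-\frac1{1-\eps_j}\Big),
\end{equation}
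where all terms of the sum are non-negative and
\begin{equation}\label{eq:D0}
 D_0\geq\max\Big\{\frac{a\sigma}{(1-b)(1-b-\sigma)},\ \frac{b\sigma}{(1-a)(1-a-\sigma)}\Big\}.
\end{equation}
In particular, $\Psi\leq\frac{2\eps}{2-\eps}\leq1$.
\end{lemma}
\begin{proof}
By \eqref{eq:columns}, the identity holds with $D_0:=\frac{2\eps}{2-\eps}-\frac a{1-b}-\frac{b+\sigma}{1-a}$. The terms are non-negative because $c_k=\max_{j\neq k}\frac1{1-\eps_j}$. The two bounds in \eqref{eq:D0} are Lemma~\ref{lem:three} for $(x,y,z)=(a,0,b+\sigma)$ and for $(x,y,z)=(b,\sigma,a)$.
\end{proof}

We turn to the exchange. Let $\kappa:=\max_j\max_K\ell_j\geq1$, and choose an index $i$ and a point $y\in K$ with $\ell_i(y)=\kappa$. For $j\neq i$, write $y_j:=\ell_j(y)$ and $d_j:=\kappa B_{ji}+y_j$. Finally, let
\[
 X:=\sum_{j\neq i}d_j^-\qquad\text{and}\qquad\mu:=\min\{\kappa-1,X\}.
\]

\begin{lemma}\label{lem:exchange}
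Let $\eps\leq\frac23$, and let $T'$ be obtained from $T$ by replacing $x^i$ with $y$. Then
\[
 \min\{M(T),M(T')\}\leq\Psi+\mu.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:rows}, we have $m_j(T)\leq\kappa R_j$ and so $M(T)\leq\kappa\Psi$. The barycentric coordinates of $T'$ are $\ell_i'=\ell_i/\kappa$ and $\ell_j'=\ell_j-y_j\ell_i'$ for $j\neq i$. On $K$, we have $-R_i\leq\ell_i'\leq1$, and for $j\neq i$ it follows from \eqref{eq:rows} that
\[
 -\ell_j'\leq\sum_{k\neq i}B_{jk}\ell_k+d_j\ell_i'
 \leq\kappa(R_j-B_{ji})+d_j+(1+R_i)d_j^-
 =\kappa R_j+y_j+(1+R_i)d_j^-.
\]
Since $\sum_{j\neq i}y_j=1-\kappa$, we get
\[
 M(T')\leq R_i+\kappa(\Psi-R_i)+1-\kappa+(1+R_i)X=\kappa\Psi-(1+R_i)(\kappa-1-X).
\]
Using $\Psi\leq1$ twice, we conclude that
\[
 \min\{M(T),M(T')\}\leq\kappa\Psi-(1+R_i)(\kappa-1-\mu)\leq\Psi(1+\mu)\leq\Psi+\mu.\qedhere
\]
\end{proof}

The last lemma compares the error of the exchange with $D$.

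\begin{lemma}\label{lem:error}
If $\eps\leq\frac23$, then $\mu\leq D$.
\end{lemma}
\begin{proof}
Let $J:=\{j\neq i:y_j<0\}$ and $P:=\{k\neq i:y_k>0\}$. Only indices in $J$ contribute to $X$. For $j\in J$, the inequality $f_j(y)\geq0$ gives
\begin{equation}\label{eq:yj}
 (1-\eps_j)|y_j|\leq\kappa F_{ji}+\sum_{k\in P}F_{jk}y_k,
 \qquad\text{hence}\qquad
 (1-\eps_j)d_j^-\leq\sum_{k\in P}F_{jk}y_k.
\end{equation}
If $J$ or $P$ is empty, or if $a=0$, then $X=0$ and we are done. Otherwise, put
\[
 \alpha:=\max_{j\in J}\eps_j,\quad u:=\sum_{j\in J}F_{ji},\quad v:=\max_{k\in P}\sum_{j\in J}F_{jk},\quad p:=\sum_{k\in P}y_k,\quad\nu:=\sum_{j\in J}|y_j|.
\]
Then $\nu=p+\kappa-1$. By \eqref{eq:columns}, we have $u\leq\eps_i$ and $v\leq\max_{k\in P}\eps_k$, so $\alpha+u+v\leq\eps$. Summing \eqref{eq:yj} over $J$ gives
\begin{equation}\label{eq:flow}
 (1-\alpha)\nu\leq\kappa u+vp\qquad\text{and}\qquad(1-\alpha)X\leq vp.
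\end{equation}
The first inequality implies $(1-\alpha-v)p\leq u-(\kappa-1)(1-\alpha-u)\leq u$. Therefore,
\begin{equation}\label{eq:X}
 X\leq\frac{uv}{(1-\alpha)(1-\alpha-v)}.
\end{equation}
We distinguish three cases according to the position of the indices $1$ and $2$.

\smallskip
\emph{Case 1: $P$ contains neither $1$ nor $2$.} Then $v\leq\sigma$. If $1\in J$, then $u\leq b$ and $\alpha=a$. If $1\notin J$, then $u\leq a$ and $\alpha\leq b$. Either way, \eqref{eq:X} and \eqref{eq:D0} give $X\leq D_0\leq D$.

\smallskip
\emph{Case 2: $J$ contains neither $1$ nor $2$.} Then $\alpha\leq e$. Let $k\in P$ attain the maximum that defines $v$. Keeping in \eqref{eq:slack} only the entries of $F$ in the rows $J$ and the columns $i$ and $k$, we get
\[
 D\geq D_0+u\Big(c_i-\frac1{1-e}\Big)+v\Big(c_k-\frac1{1-e}\Big).
\]
Since $\sigma\geq e$, the first bound in \eqref{eq:D0} shows that $D_0\geq a(\frac1{1-b-e}-\frac1{1-b})$. Thus, for all $t\in[0,a]$,
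\begin{equation}\label{eq:t}
 D_0+t\Big(\frac1{1-b}-\frac1{1-e}\Big)\geq\frac{tb}{(1-e)(1-b-e)}.
\end{equation}
If $k\neq1$, then $v\leq b$. As $c_i\geq\frac1{1-b}$, applying \eqref{eq:t} with $t=u$ and then \eqref{eq:X} yields $D\geq X$.

If $k=1$, then $u\leq b$, $v\leq a$, and $c_i=\frac1{1-a}$. Now \eqref{eq:t} with $t=v$ yields
\[
 D\geq\frac{vb}{(1-e)(1-b-e)}+\frac{u(a-e)}{(1-e)(1-a)}
 \geq\frac{uv}{1-e}\Big(\frac1{1-b-e}+\frac{a-e}{a(1-a)}\Big).
\]
From $a+b+e\leq\frac23$ we have $1-b-e\geq a+\frac13$, $1-a-e\geq\frac13$, and $ae\leq\frac19$. Hence
\[
 (1-a-e)(1-b-e)\geq a(1-a-e)+\tfrac19\geq a(1-a),
\]
and so
\[
 \frac1{1-a-e}-\frac1{1-b-e}=\frac{a-b}{(1-a-e)(1-b-e)}\leq\frac{a-e}{a(1-a)}.
\]
It follows that $D\geq\frac{uv}{(1-e)(1-a-e)}\geq X$.

\smallskip
\emph{Case 3: $\{1,2\}=\{j,k\}$ with $j\in J$ and $k\in P$.} Then $i\geq3$, so $x:=\eps_i$ satisfies $x\leq\sigma$ and $x\leq\eps_k$. Moreover, $\alpha=\eps_j$, $u\leq x$, and $v\leq\eps_k$. Substituting $p=\nu-(\kappa-1)$ in \eqref{eq:flow} gives
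\[
 (1-a-b)\nu\leq x-(\kappa-1)(\eps_k-x)\leq x\qquad\text{and}\qquad X\leq\frac{\eps_k}{1-\eps_j}\,\nu.
\]
Let $l\in J$ maximize $F_{il}$, and write $w:=F_{il}$. The inequality $f_i(y)\leq1-x$ shows that $(1-x)(\kappa-1)\leq w\nu$. Consequently,
\[
 \mu\leq\frac{\omega x}{1-a-b},\qquad\text{where }\ \omega:=\min\Big\{\frac{\eps_k}{1-\eps_j},\frac w{1-x}\Big\}.
\]
Since $l\neq k$, we have $c_l\geq\frac1{1-\eps_k}$. Keeping only the entry $F_{il}$ in \eqref{eq:slack} and using \eqref{eq:D0}, we obtain
\[
 D\geq\frac{\eps_kx}{(1-\eps_j)(1-\eps_j-x)}+\frac{w(\eps_k-x)}{(1-x)(1-\eps_k)}
 \geq\omega\Big(\frac x{1-\eps_j-x}+\eps_k-x\Big).
\]
Finally, $1-\eps_j-x\geq1-a-b\geq\frac13+x$ and $(\frac13+x)^2\geq x$. Therefore,
\[
 \frac x{1-a-b}-\frac x{1-\eps_j-x}=\frac{x(\eps_k-x)}{(1-a-b)(1-\eps_j-x)}\leq\eps_k-x,
\]
and $\mu\leq D$ follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
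Lemmas~\ref{lem:M}, \ref{lem:exchange}, and~\ref{lem:error} give
\[
 d_{BM}(K,\CS^n)\leq1+\Psi+D=\frac{2+\eps}{2-\eps}.\qedhere
\]
\end{proof}

For somewhat larger $\eps$, we enlarge $K$ until Theorem~\ref{thm:sharp} applies.

\begin{proposition}\label{prop:extension}
Let $K\in\CK^n$ with $s(K)=n-\eps$ for some $\eps\in[\frac23,1)$. Then
\[
 d_{BM}(K,\CS^n)\leq\frac2{3(1-\eps)}.
\]
\end{proposition}
\begin{proof}
Since $F$ is invertible, $Q:=\{x:f_j(x)\geq0\text{ for all }j\}$ is an $n$-simplex containing $K$. We first show that $Q$ lies in a translate of $\frac1{1-\eps}K$, which also follows from \cite[Theorem~3]{BY}. Let $q_j:=\max_Q(-\ell_j)$ and $q:=\sum_jq_j$. On $Q$, we have $\ell_k=1-\sum_{j\neq k}\ell_j\leq1+q-q_k$, so $f_j\geq0$ gives
\[
 (1-\eps_j)q_j\leq\sum_{k\neq j}F_{jk}(1+q-q_k).
\]
Summing over $j$ and using \eqref{eq:columns} yields $q\leq\eps(1+q)$, that is, $1+q\leq\frac1{1-\eps}$. Hence $Q$ lies in a translate of $\frac1{1-\eps}T$, where $T\subset K$.

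Now let $t:=1-\frac2{3\eps}$ and $K':=(1-t)K+tQ$. Then $K\subset K'\subset Q$ and $\max_{K'}f_j=1-(1-t)\eps_j$. Proposition~\ref{prop:partition} shows that $s(K')\geq n-\frac23$, so $d_{BM}(K',\CS^n)\leq2$. Also, $d_{BM}(K,K')\leq1-t+\frac t{1-\eps}=\frac1{3(1-\eps)}$. The triangle inequality completes the proof.
\end{proof}

\section{Stability in the Full Range}\label{sec:linear}

For $\eps\geq1$, the points $x^j$ may be affinely dependent, and many of them may have to be discarded. We let a weighted volume decide which ones to keep.

\begin{lemma}\label{lem:weighted}
Let $f_1,\dots,f_{n+1}$ be any partition of unity on $K\in\CK^n$, let $h_j:=\max_Kf_j$, and let $\beta>0$. Then
\[
 d_{BM}(K,\CS^n)\leq1+\sum_j\Lambda_j\big((1-\beta h_j)^++\beta(1-h_j)\big),
 \quad\text{where }\ \Lambda_j:=\frac{1+\beta}{\beta+(1-\beta h_j)^+}.
\]
\end{lemma}
\begin{proof}
Note that $\Lambda_j\geq1$. Choose $x^j\in K$ with $f_j(x^j)=h_j$. Define $w_j(x^j):=\Lambda_j$ and $w_j(x):=1$ for $x\neq x^j$. The function
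\[
 (v^1,\dots,v^{n+1})\mapsto\vol_n\big(\conv\{v^1,\dots,v^{n+1}\}\big)\prod_jw_j(v^j)
\]
is upper semicontinuous on $K^{n+1}$, so it attains a positive maximum. Fix a maximizer, and let $T$ be the simplex it spans. Let $\ell_j$ be the barycentric coordinates of $T$, and write $m_j:=m_j(T)$ and $\lambda_j:=w_j(v^j)$.

Replacing $v^k$ by $x\in K$ multiplies the volume by $|\ell_k(x)|$ and the product of the weights by at least $1/\lambda_k$. Hence
\begin{equation}\label{eq:swap1}
 |\ell_k(x)|\leq\lambda_k\qquad\text{for all }x\in K\text{ and all }k.
\end{equation}
Suppose next that $v^j\neq x^j$, so that $\lambda_j=1$. Given $k$, put $x^j$ in position $j$ and, if $k\neq j$, move $v^j$ to position $k$. This replaces the vertex $v^k$ by $x^j$, and it multiplies the product of the weights by at least $\Lambda_j/\lambda_k$. Hence
\begin{equation}\label{eq:swap2}
 \Lambda_j|\ell_k(x^j)|\leq\lambda_k\qquad\text{for all }k\text{ whenever }v^j\neq x^j.
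\end{equation}

Let $\rho_j:=\sum_k\lambda_kf_j(v^k)$. Since $\sum_jf_j=1$, we have $\sum_j\rho_j=\sum_j\lambda_j$, and thus
\[
 M(T)=\sum_j\big(m_j-\beta(\rho_j-\lambda_j)\big).
\]
We bound each term using $f_j=\sum_kf_j(v^k)\ell_k$.

If $v^j=x^j$, evaluate $f_j$ at a point of $K$ where $\ell_j=-m_j$. By \eqref{eq:swap1}, this gives $0\leq-h_jm_j+\rho_j-\Lambda_jh_j$. As $0\leq m_j\leq\lambda_j=\Lambda_j$, we obtain
\[
 m_j-\beta(\rho_j-\lambda_j)\leq(1-\beta h_j)m_j+\beta\Lambda_j(1-h_j)
 \leq\Lambda_j\big((1-\beta h_j)^++\beta(1-h_j)\big).
\]
If $v^j\neq x^j$, evaluate $f_j$ at $x^j$. By \eqref{eq:swap2}, this gives $\Lambda_jh_j\leq\rho_j$. As $m_j\leq\lambda_j=1$, the definition of $\Lambda_j$ yields
\[
 m_j-\beta(\rho_j-\lambda_j)\leq1+\beta-\beta\Lambda_jh_j=\Lambda_j\big((1-\beta h_j)^++\beta(1-h_j)\big).
\]
The claim now follows from Lemma~\ref{lem:M}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:linear}]
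By Proposition~\ref{prop:partition}, there is a partition of unity with $\sum_j(1-h_j)=n-s(K)$. Apply Lemma~\ref{lem:weighted} with $\beta=\sqrt2$. It suffices to show that the $j$-th term is at most $2\beta(1-h_j)$. If $\beta h_j\geq1$, the term equals $(1+\beta)(1-h_j)$, which is small enough. Otherwise, it equals
\[
 \frac{(1+\beta)(1+\beta-2\beta h_j)}{1+\beta-\beta h_j}=2\beta(1-h_j)-\frac{(1-2h_j)^2}{1+\beta-\beta h_j},
\]
where we used $\beta^2=2$.
\end{proof}

\begin{remark}\label{rem:projection}
Suppose that an affine map sends $K$ onto an $(n-k)$-simplex. The barycentric coordinates of the image, together with $k$ zero functions, form a partition of unity on $K$ with all $h_j\in\{0,1\}$. Lemma~\ref{lem:weighted} with $\beta=1$ then gives $d_{BM}(K,\CS^n)\leq1+2k$.
\end{remark}

\section{Tightness of Theorems~\ref{thm:sharp} and~\ref{thm:linear}}\label{sec:tight}

In this section, we identify $\R^n$ with the hyperplane of $\R^{n+1}$ on which the coordinates sum to $1$. Affine functions on $\R^n$ then extend uniquely to linear functionals on $\R^{n+1}$. The following observation lets us treat all inscribed simplices at once.

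\begin{lemma}\label{lem:trace}
Let $K\in\CK^n$, and let $A$ be a linear map of $\R^{n+1}$ with $A(K)\subset K$. Then $d_{BM}(K,\CS^n)\geq1-\tr A$.
\end{lemma}
\begin{proof}
The vertices $v^j$ of any $n$-simplex $T\subset K$ form a basis of $\R^{n+1}$, and the $\ell_j$ form the dual basis. Thus $\tr A=\sum_j\ell_j(Av^j)\geq-M(T)$, and Lemma~\ref{lem:M} applies.
\end{proof}

Next, we construct bodies of large asymmetry that admit a map of negative trace.

\begin{lemma}\label{lem:example}
Let $r\in[0,1]$, and let $q\geq2$ and $n\geq2q+1$ be integers. Then there exist $K\in\CK^n$, a partition of unity on $K$, and a linear map $A$ with $A(K)\subset K$ such that
\[
 \sum_j\max_Kf_j\geq n+1-\frac{2r}{1+r}\qquad\text{and}\qquad\tr A=-\frac{2r}{1+r^2/(q-1)^2}.
\]
\end{lemma}
\begin{proof}
Denote $2q+2$ of the standard basis vectors of $\R^{n+1}$ by $x^i$ and $e^{i,j}$, where $i\in[2]$ and $j\in[q]$. With $i':=3-i$, define
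\[
 g^i:=\frac1q\sum_{j\in[q]}e^{i,j},\qquad
 p^{i,j}:=x^i-rx^{i'}+\frac r{q-1}\sum_{k\in[q]\setminus\{j\}}e^{i,k},\qquad
 p^i:=\frac1q\sum_{j\in[q]}p^{i,j}.
\]
Let $K$ be the convex hull of all $n+1$ basis vectors and all points $p^{i,j}$.

Let $\xi_i$ be the coordinate belonging to $x^i$. The two functions $f_i:=(\xi_i+r\xi_{i'})/(1+r)$ satisfy
\[
 f_i(x^i)=\frac1{1+r},\qquad f_i(p^{i,j})=1-r,\qquad f_{i'}(p^{i,j})=0.
\]
Together with the other $n-1$ coordinates, they therefore form a partition of unity on $K$. The sum of the maxima is at least $n-1+\frac2{1+r}$, as required.

Define $t\in[0,1)$ by $t=(1-t)r^2/(q-1)^2$, and let
\[
 Ax^i:=(1-t)p^{i'}+tg^i,\qquad Ae^{i,j}:=(1-t)p^{i,j}+tg^{i'}.
\]
Any remaining basis vectors are mapped to $x^1$. Then $A$ maps every basis vector into $K$. Moreover,
\[
 \frac1{q-1}\sum_{k\in[q]\setminus\{j\}}p^{i,k}-p^i=\frac{p^i-p^{i,j}}{q-1}=\frac{r(e^{i,j}-g^i)}{(q-1)^2},
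\]
and therefore
\[
 Ap^{i,j}=Ax^i+\frac{(1-t)r^2}{(q-1)^2}(e^{i,j}-g^i)=(1-t)p^{i'}+te^{i,j}\in K.
\]
Thus $A(K)\subset K$. The diagonal entries of $A$ belonging to $x^1$ and $x^2$ equal $-(1-t)r$, and all others vanish. This gives the stated trace.
\end{proof}

\begin{proof}[Proof of the tightness in Theorem~\ref{thm:sharp}]
Apply Lemma~\ref{lem:example} with $r:=\frac\eps{2-\eps}\leq\eps$ and $q:=\lfloor\frac{n-1}2\rfloor$. Since $\frac{2r}{1+r}=\eps$, Proposition~\ref{prop:partition} gives $s(K)\geq n-\eps$. Since $q-1\geq\frac{n-4}2$, Lemma~\ref{lem:trace} gives
\[
 d_{BM}(K,\CS^n)\geq1+2r-\frac{2r^3}{(q-1)^2}\geq\frac{2+\eps}{2-\eps}-\frac{8\eps^3}{(n-4)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the tightness in Theorem~\ref{thm:linear}]
Use Lemma~\ref{lem:example} in dimension $2q+1$, once with $r=\frac\delta{2-\delta}$ and $k$ times with $r=1$. Place the $k+1$ bodies in the summands of the direct sum of $k+1$ copies of $\R^{2q+2}$. Their convex hull $K$ is a convex body of dimension $n=(k+1)(2q+2)-1$.

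The linear functionals of the $k+1$ partitions of unity, extended by zero to the other summands, form a partition of unity on $K$. Hence $s(K)\geq n-k-\delta$ by Proposition~\ref{prop:partition}. The direct sum of the $k+1$ maps sends $K$ into itself, and its trace tends to $-2k-\frac{2\delta}{2-\delta}$ as $q\to\infty$. Lemma~\ref{lem:trace} completes the proof.
\end{proof}

\section{Stability for the Distance to the Ball}\label{sec:ball}

The link to the Minkowski asymmetry is the inequality $d_{BM}(K,\B_2^n)\leq\sqrt{ns(K)}$, which holds for all $K\in\CK^n$ by \cite[Theorem~1.3]{BGG}.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We have $n-\eps\leq\sqrt{ns(K)}\leq\frac12(n+s(K))$, so $s(K)\geq n-2\eps$. The two claims follow from Theorems~\ref{thm:linear} and~\ref{thm:sharp}.
\end{proof}

\section{Diameter of the Banach--Mazur Compactum}\label{sec:diameter}

We follow the proof of \cite[Theorem~1.6]{BGG}, with Theorem~\ref{thm:linear} in place of \eqref{eq:BGG}. It relies on the bound $d_{BM}(K,L)\leq n\min\{s(K),s(L)\}$ for $K,L\in\CK^n$, which follows from \cite[Corollary~5.10]{GLMP}.

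\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Let $\eps:=n-\min\{s(K),s(L)\}$. If $\eps\geq\frac27(n-1)$, then $d_{BM}(K,L)\leq n(n-\eps)\leq\frac17n(5n+2)$. Otherwise, Theorem~\ref{thm:linear} and the triangle inequality give
\[
 d_{BM}(K,L)\leq\Big(1+\frac{4\sqrt2}7(n-1)\Big)^2\leq1+\frac{12}7(n-1)+\frac57(n-1)^2=\frac{n(5n+2)}7.\qedhere
\]
\end{proof}

\end{document}
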